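\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{condition}{Condition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Out}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diam}{diam}

\title{Uniform-Loss Market Making over Many Outcomes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A subsidized market maker pays for information by losing money to the traders who correct its prices. The loss is \emph{uniform} if it consumes the same fraction of the pool's value at every price. Moallemi, Robinson, and Zhu recently showed that, with two outcomes, every price diffusion in a broad class admits a market maker with uniform loss. We determine whether this remains true with three or more outcomes.

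It does not. Given any price diffusion in dimension at least two and any $\kappa>1$, we change the speed of information by a factor of at most $\kappa$ inside an arbitrarily small ball. After this change, the loss rate of \emph{every} market maker varies by a factor of nearly $\kappa$. The factor is tight, so redesigning the market can be essentially useless. On the other hand, uniform loss is achievable in the two standard models of information arrival. When the outcome is decided by Brownian scores, we give a uniform market maker for every payoff polytope, whose costs can be estimated with a linear optimization oracle. When traders learn a hidden outcome from noisy evidence, we find all uniform market makers. We also give a necessary and sufficient condition for existence under an arbitrary price diffusion.
\end{abstract}

\section{Introduction}

A \emph{prediction market} trades securities whose payoffs depend on a future event. When traders are scarce, a sponsor can supply an \emph{automated market maker} that quotes prices at all times. Each piece of news makes these quotes stale, and whoever corrects them earns a profit at the sponsor's expense. The classical theory bounds the total that the sponsor can lose~\cite{Hanson,ACV}.

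A bound on the total does not say when the money is spent. Consider a market on an election. The pool might lose a large fraction of its value each day while the race is close, and almost nothing once a favorite emerges. The sponsor then cannot budget without forecasting the path of prices. Liquidity providers will also want to withdraw whenever the price enters an expensive region.

Moallemi, Robinson, and Zhu~\cite{MRZ} call a market maker \emph{uniform} if its rate of loss, divided by the value of its pool, does not depend on the current price. They prove that a uniform market maker exists for each of a broad class of price diffusions. Their theory concerns two outcomes, and it relies on a one-dimensional coincidence. Uniformity is a differential equation for the pool value, and in one dimension every positive solution is concave, as a pool value must be. With more outcomes the equation fixes only one trace of the Hessian, while concavity constrains all of its eigenvalues.

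In this paper we settle the existence question for many outcomes. In Section~\ref{sec:positive} we construct uniform market makers for races, rankings, and all other events in which the highest Brownian score wins. We then classify the uniform market makers for Bayesian learning. In Section~\ref{sec:negative} we show that the general existence theorem fails in every dimension above one, and we determine exactly how badly it can fail. It already fails for a three-candidate election in which news arrives slightly faster when a particular candidate is the favorite. We close with a stability theorem and an exact criterion for existence.

\paragraph{Preliminaries and Related Work:}
Let $\Out$ be a finite set of outcomes, and let $K$ securities pay $\rho(o)\in\R^K$ in outcome $o$. We write $\Pi$ for the convex hull of the payoffs, and assume that each payoff is a vertex of $\Pi$. After discarding redundant securities, $\Pi$ has an interior $\Pi^\circ$. A complete market on $N$ outcomes has $K=N-1$, and $\Pi$ is a simplex.

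A market maker with convex cost function $C$ that has sold $q$ charges $C(q+r)-C(q)$ for a bundle $r$. We use the conjugate description of such markets due to Abernethy, Chen, and Wortman Vaughan~\cite{ACV}:
\begin{equation}\label{eq:conj}
C(q)=\max_{p\in\Pi}\,\{q\cdot p+V(p)\},\qquad V(p)=\inf_{q}\,\{C(q)-q\cdot p\}.
\end{equation}
The concave function $V$ is the \emph{pool value}. It is the market maker's cash minus its expected liabilities, once traders have moved the price to its fair value $p$. For complete markets, this description is equivalent to that of a constant-function market maker~\cite{FPW}.

The rate of loss that we study is the loss-versus-rebalancing of Milionis et al.~\cite{LVR}. They observed that it is proportional to pool value for geometric mean pools under geometric Brownian prices. Moallemi and Robinson~\cite{MR} found the uniform market maker for the two-outcome Gaussian score model of~\cite{AI}, and~\cite{MRZ} developed the general two-outcome theory. We know of no earlier treatment of uniform loss in prediction markets with three or more outcomes.

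Several ingredients of our proofs are known. Smoothing a support function by noise, and reading its conjugate as a regularizer, is standard in choice theory and learning~\cite{HS,ALST,Berthet}. For a symmetric race, our pool value is a multiple of the model profile in Milman and Neeman's work on Gaussian multi-bubbles~\cite{MN}, who establish its concavity and a differential equation for it. Our lower bound builds on the classical fact that a function with bounded Laplacian can have a logarithmically unbounded Hessian~\cite{GT}. Janson and Tysk~\cite{JT} showed a related contrast between dimensions: preservation of convexity by diffusions is exceptional above dimension one.

\section{Achieving Uniform Loss over Many Outcomes}\label{sec:positive}

\subsection{Stating the Requirements}

Our first condition describes how information arrives.

\begin{condition}[Fair Prices]\label{c:fair}
Fair prices follow $dP=A(P)^{1/2}dW$, where the covariance $A$ is smooth and positive definite on $\Pi^\circ$. From every starting point, $P$ stays in $\Pi^\circ$ and converges almost surely to a vertex.
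\end{condition}

As in~\cite{MRZ}, time is measured in units of information. A deterministic change of clock multiplies the loss at all prices by the same factor, so it does not affect uniformity.

The second condition says that $V$ comes from a market maker that holds no idle capital at resolution.

\begin{condition}[Admissibility]\label{c:adm}
$V$ is continuous and concave on $\Pi$, positive and twice continuously differentiable on $\Pi^\circ$, and zero at the vertices.
\end{condition}

By It\^o's formula, $dV(P)=\nabla V(P)\cdot dP+\frac12\tr(A\nabla^2V)\,dt$. The first term is a fair bet, and the second is the loss to traders.

\begin{definition}
The \emph{loss rate} of an admissible $V$ is
\[
\ell_V(p)=-\frac{\tr\big(A(p)\nabla^2V(p)\big)}{2V(p)}.
\]
The \emph{imbalance} of $V$ is $\sup\ell_V/\inf\ell_V$, taken to be infinite if $\inf\ell_V=0$. We call $V$ \emph{uniform with rate $\beta$} if $\ell_V\equiv\beta$.
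\end{definition}

The rate of a uniform $V$ is positive, since otherwise $V$ would be affine and hence zero. Its expected pool value at time $t$ is $e^{-\beta t}V(P_0)$.

\subsection{Designing the Cost Function for Score-Driven Events}

In a \emph{score model}, a Brownian motion $X_t\in\R^K$ with positive definite covariance $\Sigma$ runs until time $T$. The outcome is the $o$ that maximizes $\rho(o)\cdot X_T$. The fair price is the conditional expectation of the payoff, and we measure information by $\tau=\log(T/(T-t))$.

Let $G$ be a centered Gaussian vector with covariance $\Sigma$, and define
\begin{equation}\label{eq:cost}
C(q)=\E\max_{o\in\Out}\ \rho(o)\cdot(q+G).
\end{equation}

\begin{theorem}\label{t:score}
For every polytope $\Pi$ and every $\Sigma$, the score model satisfies Condition~\ref{c:fair}. The pool value of the cost function~\eqref{eq:cost} is admissible and uniform with rate $1/2$.\footnote{Proofs are collected in the appendix.}
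\end{theorem}

The reason is that a single matrix plays two roles. The Hessian of $C$ determines how far the quoted price moves in response to a trade. It also determines how far the fair price moves in response to news. The market is therefore deep in exactly those directions in which the fair price is calm.

The construction does not depend on scores moving continuously.

\begin{proposition}\label{p:stable}
Let $X_t=X_0+Z_t$, where $Z$ is a strictly $\alpha$-stable L\'evy process, $1<\alpha\le2$, and $Z_1$ has a density. Define $C$ by~\eqref{eq:cost} with $G$ distributed as $Z_1$. Then $V(P_t)/(T-t)^{1-1/\alpha}$ is a martingale for $t<T$.
\end{proposition}

Thus the expected fraction of the pool lost over any interval is again independent of the price.

\subsection{Bounding Total Loss and the Cost of Computation}

\begin{proposition}\label{p:loss}
Consider the Gaussian cost function~\eqref{eq:cost}.
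\begin{enumerate}
\item Starting from $q=0$, the market maker loses at most $\sigma\sqrt{2\log|\Out|}$ on any sequence of trades, where $\sigma^2=\max_o\rho(o)^\top\Sigma\rho(o)$.
\item If $\Sigma=I$, every eigenvalue of $\nabla^2C$ is at most $\diam(\Pi)/\sqrt{2\pi}$.
\item With probability $1-\delta$, the cost of a bundle $r$ can be estimated to within $\eta\|r\|\diam(\Pi)$ using $O(\eta^{-2}\log(2/\delta))$ linear optimizations over $\Pi$.
\end{enumerate}
\end{proposition}

Uniformity is therefore compatible with bounded loss, guaranteed depth, and efficient approximate pricing.

\subsection{An Example}

Suppose that $N$ candidates have independent standard Brownian scores and the highest score wins. Up to discarding one redundant security,
\[
C(q)=\E\max_i(q_i+G_i),\qquad
p_i(q)=\int\phi(x-q_i)\prod_{j\ne i}\Phi(x-q_j)\,dx,
\]
where $\phi$ and $\Phi$ are the standard normal density and distribution function. The pool value is the expected noise $G_i$ of the winning candidate. For $N=2$ it is a multiple of $\phi(\Phi^{-1}(p))$, which recovers the market maker of~\cite{MR}.

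If each security instead pays the number of rivals that its candidate beats, then $\Pi$ is the permutahedron and linear optimization is sorting. If every pair of a candidate and a position has its own score, and the best assignment is selected, then $\Pi$ is the Birkhoff polytope. Exact pricing of these last securities by the logarithmic market scoring rule is \#P-hard~\cite{CFLPW}. Estimating~\eqref{eq:cost} requires only maximum weight matchings.

\subsection{Classifying Uniform Market Makers under Bayesian Learning}

In a \emph{learning model}, the market is complete and the outcome $i\in\{1,\dots,N\}$ is fixed but hidden. Traders observe $Y_t=\mu_it+W_t$, where $\mu_1,\dots,\mu_N\in\R^{N-1}$ are affinely independent. The fair price is their posterior. For a probability vector $w$, let
\[
g_w(p)=\prod_{i:\,w_i>0}p_i^{w_i},\qquad
\Var_w=\sum_iw_i\|\mu_i\|^2-\Big\|\sum_iw_i\mu_i\Big\|^2 .
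\]
Up to scale, $g_w$ is the value of the geometric mean pool with weights $w$.

\begin{theorem}\label{t:learn}
In a learning model, $V$ is admissible and uniform with rate $\beta>0$ if and only if $V=\int g_w\,d\nu(w)$ for a nonzero finite measure $\nu$ on the probability vectors with $\Var_w=2\beta$. In particular, the attainable rates form the interval $(0,\frac12\max_w\Var_w]$.
\end{theorem}

The uniform designs are thus exactly the collections of geometric mean pools, run in parallel, that share one rate. For two outcomes and equal weights we recover the constant product example of~\cite{MRZ}.

\section{Changing the Speed of Information}\label{sec:negative}

So far, information has arrived according to a fixed model. We now let its speed depend on the price. Replacing $A$ by $aA$, for a smooth function $a$ bounded between positive constants, runs the same paths on a different clock. Condition~\ref{c:fair} continues to hold.

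Suppose that $1\le a\le\kappa$. A market maker that was uniform for $A$, and that ignores the change, has imbalance at most $\kappa$. With two outcomes, the theorem of~\cite{MRZ} restores imbalance $1$ by redesigning the pool. Our main result is that with more outcomes, redesign can gain essentially nothing.

\begin{theorem}\label{t:main}
Let $K\ge2$, let $A$ satisfy Condition~\ref{c:fair}, and let $B\subset\Pi^\circ$ be any ball. For all $1\le R<\kappa$ there is a smooth $a:\Pi^\circ\to[1,\kappa]$, equal to $1$ outside $B$, such that every admissible $V$ has imbalance greater than $R$ under $aA$.
\end{theorem}

The theorem is tight for both models of Section~\ref{sec:positive}, since imbalance at most $\kappa$ remains achievable there. It also applies with $\kappa$ arbitrarily close to $1$. Changing a covariance by a factor in $[1,\lambda]$ changes imbalances by a factor of at most $\lambda$. Hence, under uniform relative perturbations, an open and dense set of covariances admits no uniform market maker. Because the theorem constrains $V$ at a single instant, it also covers pools whose shape follows a schedule in time.

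The obstruction is concavity. Uniformity asks the trace of the Hessian to be large in some directions from a point and small in others. Such a pattern adds a fixed amount to the \emph{difference} between two second derivatives at each scale on which it is present. For a concave function, that difference cannot exceed the trace in absolute value.

To state this precisely, choose affine coordinates centered at a point of $\Pi^\circ$ in which $A(0)=I$. Let $\theta$ be uniform on the unit sphere, and let $\psi(\theta)=\theta_1^2-\theta_2^2$, with positive and negative parts $\psi_+$ and $\psi_-$.

\begin{lemma}\label{l:key}
For all $1\le R<R'$ there is an $s>0$ with the following property. Let $a\ge1$ be smooth. Suppose that $0<r_1<r_2\le s$ and $\gamma>0$ satisfy $\gamma\log(r_2/r_1)>(K+2)R'$ and
\begin{equation}\label{eq:mean}
\E_\theta\,\frac{\psi_+(\theta)-R'\psi_-(\theta)}{a(r\theta)}\ \ge\ \gamma\qquad\text{for all }r\in[r_1,r_2].
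\end{equation}
Then every admissible $V$ has imbalance greater than $R$ under $aA$.
\end{lemma}

\subsection{A Three-Candidate Election}

The required pattern arises from a simple rule. Take the learning model in which $\mu_1,\mu_2,\mu_3$ form an equilateral triangle. Let evidence arrive $\kappa>1$ times faster whenever candidate~1 is the favorite. To keep the model smooth, let the speed pass between $1$ and $\kappa$ within distance $\delta$ of the boundary of that region.

\begin{proposition}\label{p:three}
For every $\kappa>1$ and all sufficiently small $\delta$, this election admits no uniform market maker.
\end{proposition}

The obstruction sits at the three-way tie, where the fast region has a corner.

\subsection{Tolerating Gradual Changes}

Theorem~\ref{t:main} uses a speed that is nearly constant in value but varies across many scales. This cannot be avoided, as the next theorem shows.

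\begin{theorem}\label{t:stable}
Fix a learning model, a compact set $B\subset\Pi^\circ$, and $0<\alpha<1$. There is an $\varepsilon>0$ such that $aA$ admits a uniform market maker whenever $a$ is smooth, equals $1$ outside $B$, and satisfies $\|a-1\|_{C^\alpha}\le\varepsilon$.
\end{theorem}

Uniform loss thus survives local changes that are small in any H\"older norm. It need not survive changes that are small only in the supremum norm.

\subsection{Characterizing Existence via Duality}

Finally, we describe exactly which diffusions admit a given rate. For a smooth function $\varphi$ with compact support in $\Pi^\circ$, let
\[
D_\beta\varphi=\tfrac12\sum_{i,j}\partial_i\partial_j(A_{ij}\varphi)+\beta\varphi .
\]

\begin{proposition}\label{p:dual}
Let $A$ satisfy Condition~\ref{c:fair} and let $\beta>0$. Exactly one of the following holds.
\begin{enumerate}
\item Some admissible $V$ is uniform with rate $\beta$.
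\item Some $\varphi$ satisfies $\int U\,D_\beta\varphi>0$ for every positive concave $U$ on $\Pi^\circ$.
\end{enumerate}
\end{proposition}

Every failure therefore has a certificate supported away from the boundary. Behavior near resolution imposes no further condition. This criterion is not a finite test, and we do not classify all uniform market makers for score models as Theorem~\ref{t:learn} does for learning models.

\appendix
\section{Appendix}

We use one fact about polytopes twice. A finite concave function on a polytope is lower semicontinuous, and a concave function on the interior that is bounded below has a continuous extension to the polytope~\cite[Theorems 10.2 and 10.3]{Rock}.

\subsection{Proof of Theorem~\ref{t:score}}

Let $h(x)=\max_o\rho(o)\cdot x$, and let $\xi(x)$ be the maximizing payoff, which is unique for almost every $x$. Then $C(q)=\E h(q+G)$ is smooth and convex, and $C\ge h$ by Jensen's inequality. Writing $H=\nabla^2C(q)$ and differentiating the Gaussian density gives
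\begin{equation}\label{eq:hess}
\nabla C(q)=\E\,\xi(q+G),\qquad H\Sigma=\E[\xi(q+G)G^\top].
\end{equation}

We first show that $H$ is positive definite. For $u\ne0$, the number $u^\top Hu$ is the integral of a positive density against the nonnegative measure $\partial_u^2h$. If it vanished, $h$ would be affine on every line in direction $u$. The line through the origin would then give $h(u)+h(-u)=0$, which is impossible because $\Pi$ has an interior.

It follows that $\nabla C$ is injective and has an open image, which must lie in $\Pi^\circ$. For $p\in\Pi^\circ$, the function $C(q)-q\cdot p\ge h(q)-q\cdot p$ tends to infinity with $\|q\|$, so it has a minimizer. Hence $\nabla C$ is a diffeomorphism onto $\Pi^\circ$. At $p=\nabla C(q)$, conjugacy and~\eqref{eq:hess} give
\begin{equation}\label{eq:V}
\nabla^2V(p)=-H^{-1},\qquad
V(p)=C(q)-q\cdot p=\E[G\cdot\xi(q+G)]=\tr(H\Sigma)>0.
\end{equation}

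On $\Pi$ we have $0\le V\le C(0)$. As an infimum of affine functions, $V$ is concave and upper semicontinuous, and so it is continuous on $\Pi$. Let $v$ be a vertex, and choose $q$ for which $v$ is the unique maximizer. For $s>0$,
\[
V(v)\le C(sq)-sq\cdot v=\E\big[h(sq+G)-(sq+G)\cdot v\big].
\]
The integrand lies between $0$ and $h(G)-G\cdot v$, and it vanishes for large $s$. Dominated convergence gives $V(v)=0$, so $V$ is admissible.

The fair price is $P_t=\nabla C(X_t/\sqrt{T-t})$. It stays in $\Pi^\circ$ and converges to the vertex $\xi(X_T)$. Since it is a martingale, It\^o's formula gives $dP=H\,dX/\sqrt{T-t}$. In the time $\tau$, its covariance is therefore $A=H\Sigma H$, which verifies Condition~\ref{c:fair}. Finally, by~\eqref{eq:V},
\[
-\tr(A\nabla^2V)=\tr(H\Sigma HH^{-1})=\tr(H\Sigma)=V.
\]
Hence $\ell_V\equiv1/2$. \qed

\subsection{Proof of Proposition~\ref{p:stable}}

Since $G$ is integrable and has a density, we still have $\nabla C(q)=\E\,\xi(q+G)$ and $V(\nabla C(q))=\E[G\cdot\xi(q+G)]$. Let $\sigma_t=(T-t)^{1/\alpha}$. Given $\F_t$, the increment $Z_T-Z_t$ is distributed as $\sigma_tG$. As $\xi$ is invariant under positive scaling,
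\[
P_t=\nabla C(X_t/\sigma_t),\qquad
\sigma_tV(P_t)=\E[(Z_T-Z_t)\cdot\xi(X_T)\mid\F_t].
\]
For $s<t<T$ we use the harness identity for integrable L\'evy processes~\cite{MY}:
\[
\E[Z_T-Z_t\mid\F_s,Z_T]=\frac{T-t}{T-s}\,(Z_T-Z_s).
\]
When the ratio is rational, this follows from the exchangeability of equal-length increments given their sum. The general case follows by continuity in $L^1$. Combining the last two displays shows that $\sigma_tV(P_t)/(T-t)$ is a martingale. \qed

\subsection{Proof of Proposition~\ref{p:loss}}

The loss in outcome $o$ is $q\cdot\rho(o)-C(q)+C(0)$, which is at most $C(0)$ because $C\ge h$. Now $C(0)$ is the expected maximum of $|\Out|$ centered Gaussian variables of variance at most $\sigma^2$. This proves the first claim.

For the second, let $u$ be a unit vector, and let $c$ be the midpoint of the range of $u\cdot p$ over $\Pi$. By~\eqref{eq:hess},
\[
u^\top Hu=\E[(u\cdot\xi(q+G)-c)(u\cdot G)]\le\tfrac12\diam(\Pi)\sqrt{2/\pi}.
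\]

For the third, the variable $h(q+r+G)-h(q+G)$ has the desired mean and takes two optimizations to evaluate. It lies in $[-h(-r),h(r)]$, an interval of length at most $\|r\|\diam(\Pi)$. Hoeffding's inequality completes the proof. \qed

\subsection{Proof of Theorem~\ref{t:learn}}

Translating all the $\mu_i$ by one vector does not change the posterior process. We may therefore place their circumcenter at the origin, so that $\|\mu_i\|=r$ for all $i$. Let $S(y)=\sum_je^{\mu_j\cdot y}$. By affine independence, $p_i(y)=e^{\mu_i\cdot y}/S(y)$ is a diffeomorphism from $\R^{N-1}$ onto the open simplex.

By Bayes' rule, $P_t=p(y_0+Y_t)$, where $p(y_0)$ is the prior. This converges to a vertex by the law of large numbers. In the traders' filtration, $y_0+Y_t$ is a Brownian motion with drift $\sum_iP_i\mu_i=\nabla\log S$. Its generator is thus $L=\frac12\Delta+\nabla\log S\cdot\nabla$. Since $\Delta S=r^2S$, we obtain
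\begin{equation}\label{eq:L}
L(U/S)=\frac{\Delta U-r^2U}{2S}.
\end{equation}
So $V=U/S$ has constant loss rate $\beta$ if and only if $\Delta U=(r^2-2\beta)U$.

The map $w\mapsto m=\sum_iw_i\mu_i$ is a bijection from probability vectors onto the convex hull $M$ of the $\mu_i$. It satisfies
\[
g_w=e^{m\cdot y}/S,\qquad \Var_w=r^2-\|m\|^2 .
\]
Hence every mixture in the statement has loss rate $\beta$ and is smooth in the interior. Each $g_w$ is concave, continuous, and at most $1$. It vanishes at the vertices, because $\Var_w>0$ means that $w$ has at least two positive entries. The mixture is therefore admissible.

Conversely, let $V$ be admissible and uniform with rate $\beta$, so that $U=SV$ is a positive solution on $\R^{N-1}$. We must have $r^2-2\beta\ge0$. Otherwise the spherical means of $U$ would be a positive multiple of a Bessel-type function that changes sign. Write $k^2=r^2-2\beta$.

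For $k>0$, every nonnegative entire solution of $\Delta U=k^2U$ has the form
\[
U(y)=\int_{\|m\|=k}e^{m\cdot y}\,d\nu(m)
\]
for a finite nonnegative measure $\nu$~\cite{CL}. For $k=0$ the same formula is Liouville's theorem.

Suppose that a point of the support of $\nu$ lies outside $M$. Then there are $\theta$ and $\varepsilon>0$ such that $m\cdot\theta\ge\max_i\mu_i\cdot\theta+\varepsilon$ on a set of positive measure. This forces $U(s\theta)/S(s\theta)\to\infty$ as $s\to\infty$, although $V$ is bounded. So $\nu$ is supported in $M$, as required. The range of rates follows because $\Var_w$ is continuous and vanishes at the vertices. \qed

\subsection{Proof of Lemma~\ref{l:key}}

Choose $\eta\in(0,1)$ with $R\big(\frac{1+\eta}{1-\eta}\big)^2\le R'$. Let the closed ball of radius $s_0$ about $0$ lie in $\Pi^\circ$. Choose $s\le\eta s_0$ so that
\[
(1-\eta)I\preceq A(x)\preceq(1+\eta)I\qquad\text{for }\|x\|\le s.
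\]
Apply concavity on the diameter of the larger ball through $x$. Every nonnegative concave $V$ then satisfies
\[
(1-\eta)V(0)\le V(x)\le(1+\eta)V(0)\qquad\text{for }\|x\|\le s.
\]
In particular, $s$ depends on neither $V$ nor $a$.

Suppose that $V$ has imbalance at most $R$ under $aA$, and let $\beta=\inf\ell_V>0$. Then
\[
2\beta V/a\le-\tr(A\nabla^2V)\le2R\beta V/a .
\]
Since $-\nabla^2V$ is positive semidefinite, the middle term lies between $(1-\eta)(-\Delta V)$ and $(1+\eta)(-\Delta V)$ on the small ball. It follows that the convex function
\[
F=-\frac{1+\eta}{2\beta V(0)(1-\eta)}\,V
\]
satisfies
\begin{equation}\label{eq:lap}
1/a\le\Delta F\le R'/a\qquad\text{for }\|x\|\le s.
\end{equation}
Convexity and $a\ge1$ now give $0\preceq\nabla^2F\preceq R'I$ on that ball.

Define $f(r)=\E_\theta[F(r\theta)\psi(\theta)]$. Affine functions are orthogonal to $\psi$ on every sphere, so we may subtract from $F$ its tangent plane at $0$. Using $|\psi|\le1$, we get $|f(r)|\le R'r^2/2$ and $|f'(r)|\le R'r$. The function
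\[
J(r)=\frac{f'(r)}{r}+\frac{Kf(r)}{r^2}
\]
therefore satisfies $|J(r)|\le(K+2)R'/2$ for $0<r\le s$.

On the other hand, $\psi$ is a spherical harmonic of degree two, with eigenvalue $-2K$ for the spherical Laplacian. In polar coordinates this gives
\[
rJ'(r)=f''(r)+\frac{K-1}{r}f'(r)-\frac{2K}{r^2}f(r)=\E_\theta[\Delta F(r\theta)\psi(\theta)].
\]
We use the lower bound in~\eqref{eq:lap} where $\psi>0$ and the upper bound where $\psi<0$. By~\eqref{eq:mean}, $rJ'(r)\ge\gamma$ on $[r_1,r_2]$. Hence
\[
J(r_2)-J(r_1)\ge\gamma\log(r_2/r_1)>(K+2)R',
\]
which contradicts the bound on $|J|$. \qed

\subsection{Proof of Theorem~\ref{t:main}}

Center the coordinates at the center of $B$. Choose $R<R'<\kappa$, and let $s$ be given by Lemma~\ref{l:key}.

Let $b_0$ equal $1$ where $\psi>0$ and $\kappa$ elsewhere on the sphere. Exchanging $\theta_1$ and $\theta_2$ shows that $\E\psi_+=\E\psi_-$, so
\[
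\E_\theta\frac{\psi_+-R'\psi_-}{b_0}=\Big(1-\frac{R'}{\kappa}\Big)\E\psi_+>0 .
\]
Approximating $b_0$ in measure, we find a smooth $b$ with values in $[1,\kappa]$ for which the same expectation is some $\gamma>0$.

Choose $r_2\le s$ so that the ball of radius $2r_2$ lies in $B$. Then choose $r_1$ with $\gamma\log(r_2/r_1)>(K+2)R'$. Let $\chi$ be a smooth function with values in $[0,1]$ that equals $1$ on $[r_1,r_2]$ and vanishes outside $[r_1/2,2r_2]$. Set
\[
a(x)=1+\chi(\|x\|)\big(b(x/\|x\|)-1\big).
\]
This function is smooth, takes values in $[1,\kappa]$, equals $1$ outside $B$, and satisfies~\eqref{eq:mean}. Lemma~\ref{l:key} finishes the proof. \qed

\subsection{Proof of Proposition~\ref{p:three}}

By symmetry, $A$ is isotropic at the uniform distribution. The region in which candidate~1 is the favorite is a sector of angle $2\pi/3$ at that point. Measure the angle $\omega$ from the axis of the sector, and choose the coordinate axes so that $\psi=-\cos2\omega$. For the unsmoothed speed $a_0$,
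\[
\E_\theta\frac{\psi}{a_0}
=\Big(1-\frac1\kappa\Big)\frac1{2\pi}\int_{-\pi/3}^{\pi/3}\cos2\omega\,d\omega
=\Big(1-\frac1\kappa\Big)\frac{\sqrt3}{4\pi}>0 .
\]
Hence there are $R'>1$ and $\gamma>0$ for which the expectation in~\eqref{eq:mean}, computed with $a_0$, is at least $2\gamma$.

Take $R=1$ and $r_2=s$ in Lemma~\ref{l:key}, and fix $r_1$ with $\gamma\log(r_2/r_1)>4R'$. On each circle of radius in $[r_1,r_2]$, smoothing changes the speed on only an $O(\delta/r_1)$ fraction of the angles. So~\eqref{eq:mean} holds for small $\delta$, and every admissible $V$ has imbalance greater than $1$. \qed

\subsection{Proof of Theorem~\ref{t:stable}}

We use the notation from the proof of Theorem~\ref{t:learn}. Below, $c$ denotes constants that do not depend on $a$. Fix a probability vector $w$ with positive entries and $m\ne0$, and let $\beta=\Var_w/2$. We look for a pool value of the form $V=g_w(1+u(y))$. By~\eqref{eq:L}, the equation $aLV=-\beta V$ becomes
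\begin{equation}\label{eq:u}
\tfrac12\Delta u+m\cdot\nabla u=\zeta\,(1+u),\qquad \zeta=\beta(1-1/a).
\end{equation}
In the coordinate $y$, the function $\zeta$ is supported in a fixed compact set, and $\|\zeta\|_{C^\alpha}\le c\varepsilon$.

For $\varphi\in C^\alpha$ supported in that set, let
\[
\mathcal G\varphi(y)=\int_0^\infty\E\varphi(y+mt+W_t)\,dt .
\]
Because $m\ne0$, the expected time spent in the set is bounded uniformly in $y$. Thus $\|\mathcal G\varphi\|_\infty\le c\|\varphi\|_\infty$, and $(\frac12\Delta+m\cdot\nabla)\mathcal G\varphi=-\varphi$. The interior Schauder estimate~\cite[Chapter 6]{GT}, applied on each unit ball, gives
\[
\|\mathcal G\varphi\|_{C^{2,\alpha}(\R^{N-1})}\le c\|\varphi\|_{C^\alpha}.
\]
For small $\varepsilon$, the map $u\mapsto-\mathcal G[\zeta(1+u)]$ is therefore a contraction of $C^{2,\alpha}(\R^{N-1})$. Its fixed point solves~\eqref{eq:u} and has norm at most $c\varepsilon$.

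It remains to check concavity. The coordinate $y$ equals $\Lambda z$, where $z_i=\log p_i$ and $\Lambda$ is a linear map that annihilates the all-ones vector. So $V=e^{w\cdot z}(1+u(\Lambda z))$ extends to the positive orthant as a function homogeneous of degree one.

Its Hessian in $p$ annihilates $p$. It therefore suffices to test directions $(p_iv_i)_i$ with $w\cdot v=0$. Writing $v^2=(v_i^2)_i$, the second derivative in such a direction is
\[
g_w\Big[(\Lambda v)^\top\nabla^2u\,(\Lambda v)-\nabla u\cdot\Lambda(v^2)-(1+u)\sum_iw_iv_i^2\Big].
\]
For small $\varepsilon$ this is at most
\[
g_w\big(c\varepsilon-\tfrac12\min_iw_i\big)\|v\|^2\le0 .
\]
Finally, $0<V\le2g_w$, so $V$ extends continuously by zero to the boundary and is admissible. \qed

\subsection{Proof of Proposition~\ref{p:dual}}

If $V$ is uniform with rate $\beta$, integration by parts gives $\int V\,D_\beta\varphi=0$ for every $\varphi$. The two alternatives are therefore incompatible.

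Suppose that the second fails. Fix $p_0\in\Pi^\circ$, and let $\mathcal K$ be the set of positive concave functions on $\Pi^\circ$ with value $1$ at $p_0$. These functions are uniformly bounded and locally uniformly Lipschitz. A nonnegative concave limit with value $1$ at $p_0$ is again positive on $\Pi^\circ$. So $\mathcal K$ is convex and compact under locally uniform convergence.

Given $\varphi_1,\dots,\varphi_n$, consider the compact convex set
\[
\Big\{\Big(\int U\,D_\beta\varphi_i\Big)_{i\le n}:\ U\in\mathcal K\Big\}.
\]
It contains the origin, since otherwise a separating hyperplane would give a linear combination of the $\varphi_i$ satisfying the second alternative. By compactness, one $V\in\mathcal K$ satisfies $\int V\,D_\beta\varphi=0$ for every $\varphi$.

Thus $\frac12\tr(A\nabla^2V)+\beta V=0$ in the sense of distributions. The operator is elliptic with smooth coefficients, so $V$ is smooth. Extend it continuously to $\Pi$.

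The process $e^{\beta t}V(P_t)$ is a nonnegative local martingale, so $\E V(P_t)\le e^{-\beta t}V(P_0)$. Letting $t\to\infty$ gives $\E V(P_\infty)=0$. Given a vertex $v$, start $P$ at an interior point outside the convex hull of the other vertices. Since $\E P_\infty=P_0$, the limit equals $v$ with positive probability. Hence $V(v)=0$, and $V$ is admissible. \qed

\end{document}
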